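\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\FF}{\mathcal{FF}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\title[Partial basis complexes via sphere systems]{A short proof that partial basis complexes are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"uck and Piterman proved that the complex of partial bases of a free group, with basis elements taken up to conjugacy, is Cohen--Macaulay. We give a short proof of this theorem and of its extension to free products. It rests on a duality between partial bases and non-separating sphere systems, and does not use Outer space.
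\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A basis of the free group $F_n$ can be drawn in a connected sum of $n$ copies of $S^1\times S^2$ in two ways: as $n$ loops, or as $n$ disjoint spheres dual to these loops. Spheres can be simplified by surgery, and Hatcher \cite{Hat} used this to show that the sphere systems with connected complement form an $(n-2)$-connected complex. For loops there is no evident surgery, and the corresponding statement was proved only much later. The purpose of this note is to pass directly from spheres to loops.

\subsection{The Day--Putman conjecture}
We use square brackets for conjugacy classes. Let $\cB_n$ be the simplicial complex with a simplex $\{[v_1],\dots,[v_j]\}$ for every subset $\{v_1,\dots,v_j\}$ of a basis of $F_n$. Day and Putman used it to study the Torelli subgroup of $\operatorname{Aut}(F_n)$, and conjectured that it is $(n-2)$-connected \cite[Conjecture 1.1]{DP}. Br\"uck and Piterman \cite{BP} proved this in the following form.

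\begin{theorem}\label{thm:bases}
For every $n\geq 1$, the complex $\cB_n$ has dimension $n-1$ and is Cohen--Macaulay.
\end{theorem}

They deduced it from two theorems on free products, which we also reprove.

\subsection{Free factor systems}
Throughout, $A$ is a non-trivial finitely generated group. A decomposition
\begin{equation}\label{eq:dec}
A=A_1*\dots*A_k*F,
\end{equation}
with $k\geq0$, all $A_i$ non-trivial and $F$ free, defines a \emph{free factor system} $\cA=\{[A_1],\dots,[A_k]\}$. Its \emph{corank} is the rank of $F$. We write $\cA\sqsubseteq\cA'$ if each $A_i$ lies in a subgroup whose class belongs to $\cA'$. The systems $\cA'\sqsupseteq\cA$ other than $\cA$ and $\{[A]\}$ form the poset $\FF(A,\cA)$ of Handel--Mosher \cite{HM}.

\begin{theorem}\label{thm:systems}
Let $A$ be a non-trivial free product, and let $\cA$ have $k$ elements and corank $n$. Then $\FF(A,\cA)$ is $\max\{n+k-4,\,n-2\}$-connected.
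\end{theorem}

\subsection{Frame complexes}
Let $\cB(A,\cA)$ be the complex with a simplex $\{[v_1],\dots,[v_j]\}$ whenever $\{v_1,\dots,v_j\}$ is part of a basis of $F$ in some decomposition \eqref{eq:dec} that defines $\cA$. Using the classes $[\gen{v_i}]$ in place of $[v_i]$ gives the \emph{frame complex} $\PB(A,\cA)$.

\begin{theorem}\label{thm:frames}
If $\cA$ has corank $n$, then both $\PB(A,\cA)$ and $\cB(A,\cA)$ are Cohen--Macaulay of dimension $n-1$.
\end{theorem}

\subsubsection*{Relation between the theorems}
Theorem~\ref{thm:bases} is a special case of Theorem~\ref{thm:frames}. To prove the latter, we compare either of its complexes, say $B$, with an $(n-2)$-connected complex $Y$ of non-separating sphere systems. We construct maps
\[
B^{(n-2)}\xrightarrow{\ g\ }Y\xrightarrow{\ c\ }B.
\]
Roughly, $g$ sends a partial basis to spheres that miss it, and $c$ sends spheres to loops dual to them. The composite moves each simplex into its own link, so it is homotopic to the inclusion. As it factors through $Y$, it is also null-homotopic.

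Theorem~\ref{thm:systems} plays no role in this argument. We prove it at the end by the same method.

\subsection{Related work}
The proof in \cite{BP} starts from the contractibility of relative Outer space \cite{GL} and from two homotopy equivalences involving its boundary \cite{BG,Bru}. An analysis of posets of core subgraphs gives Theorem~\ref{thm:systems}, and a further fibre argument and an inflation argument give the other two theorems. From \cite{BP} we keep the idea of an induction over relative complexes, but we use none of these ingredients. Our outside inputs are the carrier lemma, basic Bass--Serre theory including the Kurosh theorem, and the tree dual to a nested family of sets.

The strategy for the connectivity of $Y$, surgery followed by a link argument, is Hatcher's \cite{Hat}; see also \cite[Section 6]{HV} and \cite{HW}. We give a complete proof in the language of almost invariant sets, which covers all free products. Surgering one vertex at a time is modelled on Hensel--Osajda--Przytycki \cite{HOP}, and the corner arguments are familiar from proofs of Stallings' theorem on ends \cite{DD,Kro}.

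The passage from $Y$ to $B$ is the new step. It is close in spirit to the nerve theorem of van der Kallen--Looijenga \cite[Theorem 2.3]{KL}. Our proof of Theorem~\ref{thm:systems} combines it with the vertex group map of Br\"uck--Gupta and with a skeleton argument that they attribute to Vogtmann \cite{BG}. The version of Theorem~\ref{thm:bases} without conjugacy is due to Sadofschi Costa \cite{SC}. For evidence that the bound in Theorem~\ref{thm:systems} can be improved, see \cite{BMP,Bru2}.

\section{Complexes of spheres}\label{sec:spheres}

In this section we define the complex $Y$ and prove that it is highly connected (Proposition~\ref{prop:Y}).

\subsection{Connectivity and carriers}
We identify simplices with their vertex sets and write $L^{(m)}$ for the $m$-skeleton of a complex $L$. Being $(-1)$-connected means being non-empty, and being $m$-connected for $m\leq-2$ is no condition. A complex is \emph{Cohen--Macaulay of dimension $n-1$} if the link of every simplex $\tau$, including $\tau=\emptyset$, has dimension $n-|\tau|-1$ and is $(n-|\tau|-2)$-connected.

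A \emph{carrier} from a simplicial complex $L$ to a space $Z$ assigns a subspace $\Phi(\rho)\subseteq Z$ to each non-empty simplex $\rho$, preserving inclusions. A map $f\colon L\to Z$ is \emph{carried} by $\Phi$ if $f(\rho)\subseteq\Phi(\rho)$ for all $\rho$. Induction over skeleta gives the carrier lemma.

\begin{lemma}[{\cite[Lemma 10.1]{Bjo}}]\label{lem:carrier}
If every $\Phi(\rho)$ is $(\dim\rho-1)$-connected, then some map is carried by $\Phi$. If every $\Phi(\rho)$ is contractible, then any two maps carried by $\Phi$ are homotopic.
\end{lemma}

\subsection{Cuts and spheres}
The \emph{sides} of a subset $H\subseteq A$ are $H$ and $H^*=A\setminus H$. The \emph{corners} of a pair $(H,E)$ are the four intersections of a side of $H$ with a side of $E$. The two sets are \emph{nested} if some corner is empty, and otherwise they \emph{cross}. We call $H$ a \emph{cut} if
\[
\ell_H(a)=|H\sd Ha|
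\]
is finite for all $a\in A$.

\begin{lemma}\label{lem:corner}
Let $H$ and $E$ be cuts.
\begin{enumerate}
\item There are only finitely many $a\in A$ such that $aE$ crosses $H$.
\item If $H$ crosses $E$ and $K$ is nested with both, then a side of $K$ lies in a corner of $(H,E)$. In particular, $K$ is nested with all four corners.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a locally finite Cayley graph of $A$, the edges from $H$ to $H^*$ lie in a finite connected subgraph $\Gamma_H$. Choose $\Gamma_E$ likewise. For all but finitely many $a$, the graphs $\Gamma_H$ and $a\Gamma_E$ are disjoint. Then $\Gamma_H$ lies in one side of $aE$, and $a\Gamma_E$ lies in one side of $H$. No edge leaves the intersection of the other two sides, so this corner is empty.

(2) After passing to complements, we have $K\subseteq H$. Then $K^*\supseteq H^*$ meets both sides of $E$, so $K$ misses one of them.
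\end{proof}

A cut $H$ is \emph{embedded} if $aH$ and $H$ are nested and distinct for all $a\neq1$. In this case we call the set $s=\{aH,\,aH^*: a\in A\}$ a \emph{sphere}. (The model is a sphere in a $3$-manifold with fundamental group $A$. Each of its lifts to the universal cover divides the orbit of the basepoint in two.) The functions
\[
\ell_s=\ell_H \qquad\text{and}\qquad \phi_s=\ell_s \bmod 2
\]
depend only on $s$. For spheres $s\ni H$ and $e\ni E$, let $i(s,e)$ be the number of $a\in A$ such that $aE$ crosses $H$. The spheres are \emph{compatible} if $i(s,e)=0$. A \emph{sphere system} is a finite set of pairwise compatible spheres. Given a free factor system $\cA$, let $S(\cA)$ be the simplicial complex of all sphere systems $\sigma$ such that $\ell_s$ is bounded on $A_i$ for all $s\in\sigma$ and $[A_i]\in\cA$.

\subsection{Trees}\label{sec:trees}
We recall a standard construction \cite[Section II.1]{DD}, which is also the one-dimensional case of \cite{Nic}. Take a left-invariant family of pairwise nested, non-empty, proper subsets of $A$. Suppose that it is closed under complements and that only finitely many members separate any two elements of $A$. Then there is an $A$-tree with a vertex $x$ such that
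\[
\epsilon\longmapsto\{a\in A:\epsilon\text{ points towards }ax\}
\]
is a bijection from the oriented edges to the family.

This applies to the cuts of a sphere system $\sigma$, because $b^{-1}H$ separates $1$ from $a$ exactly when $b\in H\sd Ha^{-1}$, a set of size $\ell_H(a)$. Since the cuts are embedded, $A$ acts freely on the oriented edges. After subdividing any inverted edges, we obtain a tree $T_\sigma$ with trivial edge stabilisers. The quotient graph $G_\sigma$ has one edge for each $s\in\sigma$, and $\ell_s(a)$ is the number of edges of the path $[x,ax]$ that lie over $s$. Bass--Serre theory \cite{Ser} now gives the following facts.

\begin{itemize}
\item[(T1)] The classes of non-trivial vertex stabilisers form a free factor system $\cV(\sigma)$, whose corank is the rank of $\pi_1(G_\sigma)$. A subgroup fixes a vertex if and only if its orbits are bounded, so
\[
\sigma\in S(\cA)\iff\cA\sqsubseteq\cV(\sigma).
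\]
In particular, $\cV(\sigma)\sqsubseteq\cV(\rho)$ for $\rho\subseteq\sigma$.

\item[(T2)] Projecting $[x,ax]$ to $G_\sigma$ defines an epimorphism $A\to\pi_1(G_\sigma)$ that kills the vertex stabilisers. Hence the $\phi_s$ with $s\in\sigma$ are homomorphisms $A\to\mathbb F_2$ that kill these stabilisers, and they span a copy of $H^1(G_\sigma;\mathbb F_2)$. They are therefore linearly independent if and only if $G_\sigma$ has a single vertex. We then call $\sigma$ a \emph{rose}.

\item[(T3)] If $\sigma$ is a rose, then $A$ is the free product of the stabiliser $V$ of $x$ and a free group with a basis $(t_s)_{s\in\sigma}$, where $[x,t_sx]$ is a single edge over $s$. Thus $\ell_u$ vanishes on $\gen{t_s}$ for all $u\in\sigma\setminus\{s\}$. The system $\cV(\sigma)$ is $\{[V]\}$, or empty if $V=1$, and it has corank $|\sigma|$.
\end{itemize}

Conversely, suppose that $A=V*\gen{t}$ with $t$ of infinite order. Each edge of the Bass--Serre tree of this HNN extension partitions the vertex set $A/V$, and hence $A$. These partitions form a sphere $s$ with $\ell_s|_V=0$ and $\ell_s(t)=1$.

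\subsection{Surgery}

\begin{lemma}\label{lem:surgery}
Let $P$ be a finite set of spheres, not all compatible with a given sphere $e$. Then there are $s\in P$ and spheres $s_1,s_2$ such that, for $j=1,2$:
\begin{enumerate}
\item every sphere in $P$ that is compatible with $s$, including $s$ itself, is compatible with $s_j$;
\item $i(s_j,u)\leq i(s,u)$ for every sphere $u$ compatible with $e$, with strict inequality for $u=e$;
\item $\ell_{s_j}\leq\ell_s+\ell_e$, \ $\ell_s\leq\ell_{s_1}+\ell_{s_2}$ \ and \ $\phi_s=\phi_{s_1}+\phi_{s_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $E\in e$. Among the finitely many cuts of spheres in $P$ that cross $E$, choose one, $H$, that is minimal under inclusion. Let $s$ be its sphere, and put $H_1=H\cap E$ and $H_2=H\cap E^*$. We have
\begin{align*}
H_j\sd H_ja&\subseteq(H\sd Ha)\cup(E\sd Ea),\\
H\sd Ha&=(H_1\sd H_1a)\sd(H_2\sd H_2a).
\end{align*}
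So the $H_j$ are cuts, and (3) will follow once we know that they define spheres $s_j$. The minimality of $H$ and the fact that $H^*$ meets both sides of $E$ give:
\begin{itemize}
\item[$(*)$] A cut $K\subsetneq H$ of a sphere in $P$ is nested with $E$, and lies in $H_1$ or in $H_2$.
\end{itemize}

Let $a\neq1$. We check that $aH_j$ and $H_j$ are nested and distinct. As $H$ is embedded, after possibly replacing $a$ by $a^{-1}$ we are in one of three cases.
\begin{itemize}
\item $aH\cap H=\emptyset$. Then $aH_j$ and $H_j$ are disjoint and non-empty.
\item $aH\subsetneq H$. Then $\emptyset\neq aH_j\subsetneq aH$, and by $(*)$ the set $aH$ is contained in $H_j$ or disjoint from it.
\item $aH^*\subsetneq H$. Then also $a^{-1}H^*\subsetneq H$, so $aH$ and $a^{-1}H$ are nested with $E$ by $(*)$. Thus each of $aH,aE$ is nested with each of $H,E$. By Lemma~\ref{lem:corner}(2), a side of $aH$ and a side of $aE$ lie in corners of $(H,E)$. These two sides meet, so they lie in the same corner $C$. Hence $C$ contains three corners of $(aH,aE)$, and so $aH_j\subsetneq C$ or $aH_j\supseteq C^*$. Also $H_j=C$ or $H_j\subsetneq C^*$. In all four combinations, $aH_j$ and $H_j$ are nested and distinct.
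\end{itemize}
So $H_j$ defines a sphere $s_j$.

For (1), let $K$ be a cut of a sphere in $P$ compatible with $s$. Some side of $K$ is disjoint from $H$ or properly contained in $H$. Using $(*)$ in the second case, we see that $K$ is nested with $H_j$. For (2), every cut of $u$ that is nested with $H$ is nested with $H_j$ by Lemma~\ref{lem:corner}(2). Moreover, $E$ crosses $H$ but not $H_j$.
\end{proof}

\subsection{Complexes of roses}
Let $Y(\cA)\subseteq S(\cA)$ be the subcomplex of roses.

\begin{proposition}\label{prop:Y}
If $\cA$ has corank $n$, then $Y(\cA)$ has dimension at most $n-1$ and is $(n-2)$-connected.
\end{proposition}

Let $W$ be the $n$-dimensional space of homomorphisms $A\to\mathbb F_2$ that kill all $A_i$. By (T2), it contains $\phi_s$ for every vertex $s$ of $S(\cA)$, which gives the bound on the dimension. These $\phi_s$ span $W$, as one sees from the $n$ HNN extensions whose stable letters form a basis of $F$ in \eqref{eq:dec}.

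For a possibly empty simplex $\sigma$ of $S(\cA)$, let $W_\sigma$ be the span of the $\phi_u$ with $u\in\sigma$. Let $X_\sigma$ be the full subcomplex of $S(\cA)$ on the spheres $s$ that are compatible with all of $\sigma$ and satisfy $\phi_s\notin W_\sigma$.

\begin{lemma}\label{lem:X}
If $W_\sigma\neq W$, then $X_\sigma$ is contractible.
\end{lemma}

\begin{proof}
Among the vertices $s$ of $S(\cA)$ with $\phi_s\notin W_\sigma$, choose one that minimises $\sum_{u\in\sigma}i(s,u)$. If $s$ were not compatible with some $e\in\sigma$, we could apply Lemma~\ref{lem:surgery} with $P=\{s\}$, and one of $s_1,s_2$ would contradict minimality. So $X_\sigma$ is non-empty.

Now fix a vertex $e$ of $X_\sigma$. We show that the full subcomplex on any finite set $P$ of vertices is null-homotopic in $X_\sigma$, by induction on $\sum_{u\in P}i(u,e)$. If the sum is zero, the subcomplex lies in the star of $e$. Otherwise, apply Lemma~\ref{lem:surgery}. By (2) and (3), one of the $s_j$ is a vertex of $X_\sigma$. By (1), sliding $s$ to $s_j$ is a homotopy into the full subcomplex on $(P\setminus\{s\})\cup\{s_j\}$. By (2), this set has a smaller sum.
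\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Y}]
Let $Y_\sigma\subseteq X_\sigma$ consist of the simplices $\rho$ for which $(\phi_s)_{s\in\rho}$ is linearly independent in $W/W_\sigma$. Then $Y_\emptyset=Y(\cA)$. We show by induction on $d=\dim W/W_\sigma$ that $Y_\sigma$ is $(d-2)$-connected. We may assume $d\geq1$.

The \emph{dependent part} of a simplex $\rho$ of $X_\sigma$ is the set of its vertices that occur in some linear relation among $(\phi_s)_{s\in\rho}$ in $W/W_\sigma$. Let $X^p$ be the subcomplex of simplices whose dependent part has at most $p$ elements. Thus $X^0=Y_\sigma$ and $\bigcup_pX^p=X_\sigma$.

Let $\delta$ be a dependent part with $p\geq1$ elements. The simplices with dependent part $\delta$ are exactly the unions of $\delta$ with a possibly empty simplex of $Y_{\sigma\cup\delta}$. So $X^p$ arises from $X^{p-1}$ by attaching, for each such $\delta$, the contractible complex $\delta*Y_{\sigma\cup\delta}$ along $\partial\delta*Y_{\sigma\cup\delta}$. The rank $r$ of $(\phi_s)_{s\in\delta}$ in $W/W_\sigma$ satisfies $1\leq r\leq p-1$. By induction, $Y_{\sigma\cup\delta}$ is $(d-r-2)$-connected, so its $(p-1)$-fold suspension $\partial\delta*Y_{\sigma\cup\delta}$ is $(d-2)$-connected.

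Hence every pair $(X^p,X^{p-1})$ is $(d-1)$-connected, and so is $(X_\sigma,Y_\sigma)$. Since $X_\sigma$ is contractible, $Y_\sigma$ is $(d-2)$-connected.
\end{proof}

\section{Proof of the main theorems}

Let $B(\cA)$ stand for either $\cB(A,\cA)$ or $\PB(A,\cA)$, with the same choice throughout. In the second case, read $[v]$ as $[\gen v]$. If $\cA$ has corank $n$, then $B(\cA)$ has dimension $n-1$. Each simplex $\tau=\{[v_1],\dots,[v_j]\}$ gives a free factor system
\[
\cA_\tau=\cA\cup\{[\gen{v_1}],\dots,[\gen{v_j}]\}
\]
of corank $n-|\tau|$, and the definitions show that
\begin{equation}\label{eq:link}
\lk(\tau)=B(\cA_\tau).
\end{equation}

\begin{lemma}\label{lem:kurosh}
If $\sigma$ is a rose and $\cA\sqsubseteq\cV(\sigma)$, then $B(\cV(\sigma))\subseteq B(\cA)$.
\end{lemma}

\begin{proof}
Let $A=V*F'$ be any decomposition that defines $\cV(\sigma)$, where $V$ may be trivial. It suffices to write $V$ as the free product of a free group and one conjugate of each $A_i$. By the Kurosh theorem \cite[Section I.5.5]{Ser}, $V$ is the free product of a free group and the groups $V\cap aA_ia^{-1}$, where for each $i$ the element $a$ runs through suitable representatives of $V\backslash A/A_i$. Choose $a_i$ with $a_iA_ia_i^{-1}\leq V$. Free factors are malnormal, so $V\cap aA_ia^{-1}$ is trivial unless $a\in Va_i$, and in that case it equals $aA_ia^{-1}$. Thus each $i$ contributes exactly one conjugate of $A_i$.
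\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
By \eqref{eq:link}, it suffices to show that $B=B(\cA)$ is $(n-2)$-connected for every $\cA$ of corank $n$. We use induction on $n$. The cases $n\leq1$ are clear, so let $n\geq2$ and put $Y=Y(\cA)$.

\smallskip\noindent\emph{Step 1: From spheres to loops.}
For a simplex $\sigma$ of $Y^{(n-2)}$, the system $\cV(\sigma)$ has corank $|\sigma|<n$. So $B(\cV(\sigma))$ is $(\dim\sigma-1)$-connected by induction. By (T1) and Lemma~\ref{lem:kurosh}, the assignment $\sigma\mapsto B(\cV(\sigma))$ is a carrier with values in $B$. Choose a map
\[
c\colon Y^{(n-2)}\to B
\]
carried by it. For a non-empty simplex $\tau$ of $B$, the complex $Y(\cA_\tau)$ is a subcomplex of $Y^{(n-2)}$, and its simplices satisfy $\cA_\tau\sqsubseteq\cV(\sigma)$. Lemma~\ref{lem:kurosh} and \eqref{eq:link} therefore give
\begin{equation}\label{eq:key}
c\bigl(Y(\cA_\tau)\bigr)\subseteq\lk(\tau).
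\end{equation}

\smallskip\noindent\emph{Step 2: Dual maps.}
Let $L$ be a subcomplex of $B^{(n-2)}$. Call a map $g\colon L\to Y^{(n-2)}$ \emph{dual} if it sends each simplex $\tau_0\subsetneq\dots\subsetneq\tau_p$ of the barycentric subdivision of $L$ into $Y(\cA_{\tau_0})$. By \eqref{eq:key}, both $c\circ g$ and the inclusion then send this simplex into the star $\tau_0*\lk(\tau_0)$. These stars are contractible. They form a carrier, because passing to a subchain can only enlarge $\tau_0$. By Lemma~\ref{lem:carrier},
\begin{equation}\label{eq:dual}
c\circ g\text{ is homotopic to the inclusion }L\hookrightarrow B\text{ whenever $g$ is dual.}
\end{equation}

\smallskip\noindent\emph{Step 3: The map $c$ extends over $Y$.}
Let $\sigma$ be an $(n-1)$-simplex of $Y$, with basis $(t_s)_{s\in\sigma}$ as in (T3). By Lemma~\ref{lem:kurosh}, $\beta=\{[t_s]:s\in\sigma\}$ is a simplex of $B$. Taking complements,
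\[
\tau=\{[t_s]:s\in\rho\}\longmapsto\sigma\setminus\rho\qquad(\emptyset\neq\rho\subsetneq\sigma),
\]
defines an isomorphism of barycentric subdivisions, and hence a homeomorphism $h\colon\partial\beta\to\partial\sigma$. By (T3), the face $\sigma\setminus\rho$ lies in $Y(\cA_\tau)$, so $h$ is dual. By \eqref{eq:dual}, $c\circ h$ is homotopic to the inclusion of $\partial\beta$, which contracts in $\beta$. Thus $c|_{\partial\sigma}$ is null-homotopic, and $c$ extends over $\sigma$.

\smallskip\noindent\emph{Step 4: From loops to spheres.}
A chain $\tau_0\subsetneq\dots\subsetneq\tau_p$ of non-empty simplices of $B^{(n-2)}$ satisfies $p\leq n-1-|\tau_0|$. So $Y(\cA_{\tau_0})$ is $(p-1)$-connected by Proposition~\ref{prop:Y}, and Lemma~\ref{lem:carrier} provides a dual map $g$ defined on all of $B^{(n-2)}$. Since $Y$ is $(n-2)$-connected, $g$ is null-homotopic in $Y$. By Step 3, $c\circ g$ is null-homotopic. By \eqref{eq:dual}, so is the inclusion $B^{(n-2)}\hookrightarrow B$. Hence $B$ is $(n-2)$-connected.
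\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bases}]
Apply Theorem~\ref{thm:frames} to $\cB(F_n,\emptyset)=\cB_n$.
\end{proof}

We finish with the poset of free factor systems.

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
For a free factor system $\cA'\neq\{[A]\}$, let $S^\infty(\cA')$ be the full subcomplex of $S(\cA')$ on the spheres $s$ with $\ell_s$ unbounded. We first show that it is contractible. If $\cA'$ has positive corank, an HNN extension provides a vertex. Otherwise $A=V*U$, where $V$ and $U$ are non-trivial and $\cA'\sqsubseteq\{[V],[U]\}$. Let $x$ and $y$ be the vertices of the Bass--Serre tree fixed by $V$ and $U$, and let $H$ be the set of $a$ with $ax$ closer to $y$ than to $x$. Then $y$ is the only vertex with neighbours in both $Hx$ and $H^*x$, and $x$ is its only neighbour in $H^*x$. So $H$ has trivial stabiliser. It is thus an embedded cut, with $\ell_H(a)=d(x,ax)$, and again provides a vertex. The second paragraph of the proof of Lemma~\ref{lem:X} now applies to $S^\infty(\cA')$, since by Lemma~\ref{lem:surgery}(3) one of the $s_j$ is again a vertex.

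Put $m=\max\{n+k-4,\,n-2\}$ and $\FF=\FF(A,\cA)$. We may assume $m\geq-1$, so that $\cA\neq\{[A]\}$. The complex $Z=S^\infty(\cA)^{(m+1)}$ is $m$-connected. Its simplices with $\cV(\sigma)\neq\cA$ form a subcomplex $Z'$, on which the order-reversing map $\cV$ induces a map $c\colon Z'\to\FF$.

We extend $c$ over $Z$. Let $\sigma$ be a simplex of $Z$ with $\cV(\sigma)=\cA$. The graph $G_\sigma$ has rank $n$ and at most $m+2$ edges, hence at most $\max\{k-1,1\}$ vertices. It also has at least $k$ vertices. So $\sigma$ is a rose with $n$ spheres, and its proper faces lie in $Z'$. For $\emptyset\neq\rho\subsetneq\sigma$, (T1), (T3) and Lemma~\ref{lem:kurosh} give
\[
\cV(\rho)\ \sqsupseteq\ \cA\cup\{[\gen{t_s}]:s\in\sigma\setminus\rho\}\ \sqsubseteq\ \cA\cup\{[\gen{t_s}]:s\in\sigma\}.
\]
All three terms lie in $\FF$, because $A$ is not cyclic. Comparable poset maps are homotopic, and the last term does not depend on $\rho$. So $c$ extends over $\sigma$. In particular, $\FF$ is non-empty.

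By Lemma~\ref{lem:carrier}, there is a map $g\colon\FF^{(m)}\to Z'$ that sends each chain with smallest element $\cA'$ into $S^\infty(\cA')^{(m+1)}$. Both $c\circ g$ and the inclusion send this chain into the cone $\FF_{\sqsupseteq\cA'}$, so they are homotopic. As $g$ is null-homotopic in $Z$, the inclusion $\FF^{(m)}\hookrightarrow\FF$ is null-homotopic. Hence $\FF$ is $m$-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bjo} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{Bru} B.~Br\"uck, \emph{Between buildings and free factor complexes}, PhD thesis, Universit\"at Bielefeld, 2020.

\bibitem{Bru2} B.~Br\"uck, \emph{Bond thickenings of the simplicial boundary of Outer space}, arXiv:2608.04456.

\bibitem{BG} B.~Br\"uck and R.~Gupta, \emph{Homotopy type of the complex of free factors of a free group}, Proc. Lond. Math. Soc. \textbf{121} (2020).

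\bibitem{BMP} B.~Br\"uck, J.~Miller and K.~I.~Piterman, \emph{An analogue of Rognes' connectivity conjecture for free groups}, arXiv:2512.19128.

\bibitem{BP} B.~Br\"uck and K.~I.~Piterman, \emph{Connectivity of partial basis complexes of freely decomposable groups}, arXiv:2410.17121.

\bibitem{DP} M.~Day and A.~Putman, \emph{The complex of partial bases for $F_n$ and finite generation of the Torelli subgroup of $\operatorname{Aut}(F_n)$}, Geom. Dedicata \textbf{164} (2013).

\bibitem{DD} W.~Dicks and M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{GL} V.~Guirardel and G.~Levitt, \emph{The outer space of a free product}, Proc. Lond. Math. Soc. \textbf{94} (2007).

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Relative free splitting and free factor complexes I: Hyperbolicity}, arXiv:1407.3508.

\bibitem{Hat} A.~Hatcher, \emph{Homological stability for automorphism groups of free groups}, Comment. Math. Helv. \textbf{70} (1995).

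\bibitem{HV} A.~Hatcher and K.~Vogtmann, \emph{Homology stability for outer automorphism groups of free groups}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem{HW} A.~Hatcher and N.~Wahl, \emph{Stabilization for mapping class groups of 3-manifolds}, Duke Math. J. \textbf{155} (2010).

\bibitem{HOP} S.~Hensel, D.~Osajda and P.~Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. \textbf{18} (2014).

\bibitem{KL} W.~van der Kallen and E.~Looijenga, \emph{Spherical complexes attached to symplectic lattices}, Geom. Dedicata \textbf{152} (2011).

\bibitem{Kro} B.~Kr\"on, \emph{Cutting up graphs revisited -- a short proof of Stallings' structure theorem}, Groups Complex. Cryptol. \textbf{2} (2010).

\bibitem{Nic} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. \textbf{4} (2004).

\bibitem{SC} I.~Sadofschi Costa, \emph{The complex of partial bases of a free group}, Bull. Lond. Math. Soc. \textbf{52} (2020).

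\bibitem{Ser} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
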